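\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newcommand{\Z}{{\bf Z}}
\newcommand{\T}{{\cal T}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\smallskip\noindent}
\title{Stable Ground States without Bragg Peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.} We construct a classical lattice gas on $\Z^2$ with translation-invariant nearest-neighbor interactions and a unique ground state which is mixing of all orders. This ground state is unchanged by every sufficiently small translation-invariant perturbation of any given finite range. There are therefore open sets of finite-range interactions whose ground state is neither a crystal nor a quasicrystal: no local observable has Bragg peaks other than those of the lattice itself. Stability follows from a criterion which implies the strict boundary condition for all patterns.

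\section{Introduction}

The crystal problem asks why minimizing the energy of many interacting particles should produce positional order. Nonperiodic tilings \cite{rob} show that the order need not be periodic. Ruelle \cite{rue} asked whether it could be absent altogether, so that the diffraction spectrum is continuous. Such an example is physically meaningful only if it survives small changes of the interaction.

Disorder and stability have been studied separately. Radin \cite{rad} obtained unique mixing ground states from interactions of infinite range. Berend and Radin \cite{br} constructed tiling models without discrete spectrum; see also Mozes \cite{moz}. These works do not establish stability, and even the Robinson ground state is destroyed by an arbitrarily small chemical potential \cite{mr,gqs}. Mi\c{e}kisz \cite{mie} modified the Robinson tiles so that the ground state is stable against two-body perturbations invariant under rotations and reflections. His ground states are built from periodic sublattices, and he asked whether more disordered ones can be stable. He also related stability to a strict boundary condition on the numbers of patterns. Whether some nonperiodic system of finite type satisfies this condition for all patterns is Open Problem 1 of the recent survey \cite{sur}. The four-dimensional model of \cite{mt} addresses a different question, stability against thermal motion.

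Here we present one model which answers both questions. Its ground state is stable against many-body perturbations of any finite range, with no symmetry assumed beyond translation invariance. The same ground state is mixing of all orders. The difficulty lies in having the two properties together. In one dimension, bounded fluctuations of a pattern force a Bragg peak \cite{hal}, and we will see that a similar obstruction applies in the plane to tilings organized in a square grid.

Our model has dislocations on all scales instead. It is made of rectangles of two shapes, with equal areas and coprime sides, which slide past each other along walls. The tiles enforce this structure by self-simulation, a technique of G\'acs \cite{gac} and of Durand, Romashchenko, and Shen \cite{drs}. Mixing is produced by Ornstein's method of random spacers \cite{orn}, with polynomials replacing random numbers as in \cite{cs}. Coprime periods were used for stability in \cite{mie}, and sending a bit together with its complement is familiar from dual-rail logic. What we add is a way of doing all this while keeping exact control of the number of occurrences of every pattern.

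In Section 2, we give the criterion for stability. In Section 3, we show why a square grid cannot be used. In Section 4, we construct the model and prove its properties. Section 5 discusses the result, and two technical points are treated in the appendices.

\section{Lattice Gas Models and a Criterion for Stability}

Each site of $\Z^2$ is occupied by one of finitely many particles. Let $\Omega$ be the space of configurations and let $\tau_x$ be the translations. Some nearest-neighbor pairs are declared to match and have energy $0$. The others have energy $1$ and are called {\bf broken bonds}. We assume that the set $\T$ of configurations without broken bonds is nonempty.

A {\bf perturbation} adds an energy $\varepsilon_p$ for every occurrence of a finite pattern $p$. A {\bf local excitation} of $X$ is a configuration $Y$ which differs from $X$ at finitely many sites. We write $B(Y)$ for its number of broken bonds and $n_p(Y,X)$ for the change in the number of occurrences of $p$. A {\bf ground-state configuration} is one whose energy cannot be lowered by a local excitation. A {\bf ground state} is a translation-invariant probability measure minimizing the mean energy per site. If it is unique, it is the zero-temperature limit of the equilibrium states.

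A function is {\bf local} if it depends on finitely many sites. A measure $\mu$ is {\bf mixing of all orders} if, for all local $f_1,\dots,f_k$,
$$\mu\Big(\prod_j f_j\circ\tau_{x_j}\Big)\longrightarrow\prod_j\mu(f_j)\qquad\mbox{as }\min_{i\ne j}|x_i-x_j|\to\infty .$$
In that case the spectral measure of $f-\mu(f)$ has no atoms for any local $f$. Distances are taken in the maximum norm.

For real local functions on $\T$ we write $f\simeq g$ if there are local $J_1,J_2$ such that, on $\T$,
$$f-g=(J_1\circ\tau_{e_1}-J_1)+(J_2\circ\tau_{e_2}-J_2).$$
Think of $f(\tau_xX)$ as a charge at $x$. If we move all charges by bounded distances, according to a local translation-invariant rule, we obtain an equivalent function. Indeed, $f$ splits into finitely many local functions according to the displacement, and each of them is equivalent to its translates.

\medskip\noindent{\bf Condition.} A model is {\bf balanced} if every local function on $\T$ is equivalent to a constant.

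\medskip
This says that the top real cohomology of the tiling space is one-dimensional; see \cite{sad} for this point of view.

\begin{theo}
In a balanced model, $\T$ supports exactly one translation-invariant probability measure $\mu$. There are constants $C_p$ with the following properties.
\begin{itemize}
\item[(a)] $|n_p(Y,X)|\le C_pB(Y)$ for every local excitation $Y$ of $X\in\T$.
\item[(b)] In a configuration on a finite set $\Lambda$ without broken bonds, the number of occurrences of $p$ differs from $\mu(p)|\Lambda|$ by at most $C_p$ times the length of the boundary of $\Lambda$.
\item[(c)] If $\sum_pC_p|\varepsilon_p|<1$, then $\mu$ is the unique ground state of the perturbed model, and every $X\in\T$ is a ground-state configuration of it.
\end{itemize}
\end{theo}

\pf Let the indicator $1_p$ be equivalent to the constant $\omega_p$. Extend $J_1,J_2$ to local functions on $\Omega$ and write
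$$1_p=\omega_p+\sum_i(J_i\circ\tau_{e_i}-J_i)+g .$$
The local function $g$ vanishes on $\T$. By compactness there is an $R$ such that $g(Y)=0$ whenever $Y$ has no broken bond within distance $R$ of the origin. Let $\beta$ count the broken bonds joining $0$ to $e_1$ and $e_2$. Then $|g|\le C\sum_{|x|\le R+1}\beta\circ\tau_x$.

When we sum over sites, the terms containing $J_i$ telescope. This gives (a), and also (b) with $\omega_p$ in place of $\mu(p)$. Integrating against an invariant measure $\nu$ gives
$$|\nu(p)-\omega_p|\le C_p\,\nu(\beta).$$
Thus all invariant measures on $\T$ have the frequencies $\omega_p$, and they coincide.

Increase $C_p$, if necessary, to the number of sites of $p$, so that the perturbations in (c) are summable. Put $\kappa=1-\sum_p C_p|\varepsilon_p|>0$. The perturbed energy of $\nu$ exceeds that of $\mu$ by at least $\kappa\nu(\beta)$, and $\nu(\beta)=0$ only for $\nu=\mu$. By (a), a local excitation $Y$ of $X\in\T$ raises the energy by at least $\kappa B(Y)$. $\Box$

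\medskip
Statements (a) and (b) are the forms of the strict boundary condition given in \cite{mie} and \cite{sur}.

\section{Square Grids and Bragg Peaks}

Hierarchical tilings usually consist of blocks arranged in rows and columns. Counting the columns crossed by a path gives integer-valued local functions $v_1,v_2$, the increments along the two bonds at the origin, which satisfy
\begin{equation}\label{closed}
v_1\circ\tau_{e_2}-v_1=v_2\circ\tau_{e_1}-v_2 .
\end{equation}
For columns of mean width $N>1$ we have $\mu(v_1)=1/N$. The columns may be bent and may have unequal widths. One might hope to destroy the Bragg peaks by such distortions. A standard spectral argument shows that this is impossible in a balanced model.

\begin{prop}
In a balanced model, let integer-valued local functions $v_1,v_2$ satisfy (\ref{closed}), and let $\theta_i=\mu(v_i)$. Then the translations have an eigenfunction in $L^2(\mu)$ with eigenvalues $e^{-2\pi i\theta_1},e^{-2\pi i\theta_2}$.
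\end{prop}

\pf In the spectral representation of the translations, $f\mapsto f\circ\tau_{e_j}-f$ is multiplication by $\delta_j=e^{ik_j}-1$. By balance, $w_i=v_i-\theta_i=\sum_j\delta_jJ_{ij}$, and by (\ref{closed}), $\delta_lw_i=\delta_iw_l$. The multipliers $\bar\delta_i\delta_j/|\delta|^2$, set equal to $0$ at $k=0$, are bounded. Hence
$$h=\sum_{i,j}\frac{\bar\delta_i\delta_j}{|\delta|^2}J_{ij}$$
belongs to $L^2(\mu)$, and $\delta_lh=w_l$. The function $\exp(2\pi i\,{\rm Re}\,h)$ has the required eigenvalues. $\Box$

\medskip
Rows and columns must therefore be broken at every level of the hierarchy.

\section{A Stable Mixing Ground State}

We define bricks of all levels. A brick of level $n+1$ is assembled from bricks of level $n$ according to a blueprint. Part of the blueprint is a circuit, which makes the larger bricks obey the same kind of rules as the smaller ones.

Put $a_1=2$, $b_n=a_n+1$, and $m_n=a_nb_n$. Let $a_{n+1}$ be the least integer not smaller than $a_n^{4^n}$ such that $a_n^2$ divides $a_{n+1}$ and $b_n^2$ divides $a_{n+1}+1$. When $n$ is fixed we write $a,b,m$ for $a_n,b_n,m_n$, and
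$$L=a_{n+1},\qquad u=u_{n+1}=m\lceil L^{1/2}\rceil,\qquad U=U_{n+1}=m\lceil L^{3/4}\rceil,$$
$$\rho=\rho_{n+1}=m\lfloor (L-4U)/m\rfloor .$$
Note that $m^2$ divides $L(L+1)$ and that $m=L^{o(1)}$. We use only levels $n\ge n_0$, where $n_0$ is large enough for all the estimates below.

\head{BRICKS AND WALLS}
A brick of level $n$ is a rectangle of unit cells, one cell for each site. In {\bf phase} H it has width $a$ and height $b$. In phase V it has width $b$ and height $a$. Its {\bf class} consists of:
\begin{itemize}
\item its phase;
\item its set of {\bf wall sides}, which is empty, one side, or two adjacent sides;
\item a {\bf seed} $t\in\{0,\dots,u_n-1\}^2$, which is $0$ in phase V.
\end{itemize}
A brick carries a label $(A,D)$. The {\bf address} $A$, defined below, determines the class, a binary {\bf name} for each side, and a {\bf gate} $\gamma(A)\subset\{0,1\}^4$. The vector $D=(D_N,D_E,D_S,D_W)\in\gamma(A)$ assigns a bit to each side.

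A {\bf tiling of level $n$} is a partition of the plane into bricks which obeys three rules.
\begin{itemize}
\item[(R1)] A side which is not a wall side coincides with such a side of another brick of the same phase, and the two sides have the same name and bit.
\item[(R2)] Along a wall side there lie only bricks of the other phase.
\item[(R3)] The four cells around a vertex never have alternating phases.
\end{itemize}

By (R3), the boundaries between the phases form disjoint simple curves, which we call {\bf walls}. The bricks on the two sides of a wall are aligned with translates of $a\Z\times b\Z$ and $b\Z\times a\Z$. Since $a$ and $b$ are coprime, these translates intersect in a translate of $m\Z^2$, and the wall runs along the corresponding grid. Its grid points are called {\bf nodes}. They divide it into {\bf steps} of length $m$.

We orient walls with phase H on the left, and number the directions east, north, west, south by $d=0,1,2,3$ modulo $4$. Let $s_d$ count steps in direction $d$, let $l_d$ count left turns from $d$ to $d+1$, and let $r_d$ count right turns from $d+1$ to $d$. The {\bf census} of a patch is the vector
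\begin{equation}\label{census}
\big(\mbox{number of V bricks}/m;\ s_0,\ s_1;\ l_0,\ r_0,\ r_1,\ r_2,\ r_3\big).
\end{equation}

Consider eight V regions surrounded by phase H: the four rectangles with sides $m$ or $2m$, and the four L-shapes made of three $m\times m$ squares. We call them {\bf ballast shapes}. Their censuses $c_1,\dots,c_8$ form a basis of $\Z^8$. Indeed, the rectangles give $(ij;i,j;0,1,1,1,1)$ with $i,j\in\{1,2\}$. These generate the first three unit vectors and $(0;0,0;0,1,1,1,1)$. Each L-shape has, besides the four turns of a rectangle, one turn $l_d$ and one turn $r_d$, and every $d$ occurs. The cases $d=1,2,3$ then give the unit vectors of all the $r_d$, and $d=0$ gives that of $l_0$.

\head{BLUEPRINTS}
Let $g$ be a class of level $n+1$ with seed $t$. Place the origin at the lower left corner of a rectangle of this class. We divide the rectangle into {\bf grains}, which are connected regions filled with aligned level-$n$ bricks of one phase.

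The {\bf raft} is an H square of side $\rho$ with lower left corner $(2U,2U)+t$. Its brick in column $x$ and row $y$ has the seed $\sigma(x+Ly)$, where
\begin{equation}\label{sigma}
\sigma(z)=\big\lfloor u_n^2\,\{z^n/L^{\lfloor n/4\rfloor}\}\big\rfloor .
\end{equation}
Here braces denote the fractional part, and $\sigma$ is read as a pair of digits in base $u_n$. All bricks outside the raft have seed $0$.

The {\bf ring} is a V grain around the raft. Choose $0\le i<a$ and $0\le j<b$ with $bi\equiv t_1\pmod a$ and $aj\equiv t_2\pmod b$. The ring is a rectangle of size $(\rho+(5+i)m)\times(\rho+(5+j)m)$ with a hole for the raft. The lower left corner of the hole is displaced by $(2m+bi,2m+aj)$ from that of the ring. This displacement belongs to $b\Z\times a\Z$, and the corner of the ring belongs to $a\Z\times b\Z$. Thus the ring fits both the raft and an H grain aligned with the origin, whatever $t$ is.

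The {\bf ballast} lies in the rectangle $[2u,U]\times[2u,L/2]$, which we cut into slots of size $5m\times5m$. Put $K=\lfloor L^{8/5}\rfloor$. There are $L^{7/4-o(1)}$ slots, so we may reserve $2K$ consecutive ones for each ballast shape. The first $k_i(g)$ slots reserved for the $i$-th shape contain a copy of it in their lower left corner. The numbers $k_i(g)$ are chosen below.

If $g$ has phase H, the rest of the rectangle is one H grain, the {\bf frame}. If $g$ has phase V, number the nine possible sets of wall sides by $\iota=0,\dots,8$. The rest of the square with corner $(u,u)$ and side $m\lfloor(L-2u)/m\rfloor-\iota m$ is an H grain, the {\bf deck}. What lies outside this square is a V grain, again called the frame.

A level-$n$ brick has wall sides where it meets the other phase in this picture, and along the wall sides of $g$. The contours inside the rectangle are at least $2m$ apart. The {\bf rim}, the set of sites closer than $u$ to the boundary, belongs to the frame.

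There is one frame for each class $g$. The other grains are called {\bf islands}, and we identify islands which are translates of each other. In particular, there is only one raft. The sizes have been chosen so that
\begin{equation}\label{island}
\mbox{an island is determined by its phase and its outer contour.}
\end{equation}
No signal will have to cross a wall.

The purpose of the ballast is to compensate for walls on the boundary of the rectangle. Choose integers $\xi,\eta$ with
\begin{equation}\label{bezout}
(L+1)\xi+L\eta=L(L+1)/m,\qquad 0\le\xi<L .
\end{equation}
Then $|\eta|\le L+1$. The {\bf debt} $\Delta(g)\in\Z^8$ has the following entries, and zeros otherwise.
\begin{itemize}
\item The entry $s_0$ is $\xi$ for phase H with a south wall, and $\eta$ for phase V with a north wall.
\item The entry $s_1$ is $\eta$ for phase H with an east wall, and $\xi$ for phase V with a west wall.
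\item The entry $l_0$ or $r_d$ is $1$ if $g$ has two wall sides which form this turn.
\end{itemize}
Let $I(g)$ be the census of the blueprint, counting only interior contours. We require
\begin{equation}\label{ballast}
I(g)+\Delta(g)=K(c_1+\dots+c_8)\qquad\mbox{for every }g .
\end{equation}
Without ballast, the V area of the blueprint is a multiple of $m^2$ and is $O(Lu)$. The left side of (\ref{ballast}) is then an integer vector of size $O(L^{3/2})$. Since the $c_i$ form a basis, (\ref{ballast}) determines integers $k_i(g)=K+O(L^{3/2})$, and these lie between $0$ and $2K$.

An {\bf address} of level $n$ is a triple $(G,x,y)$. Here $G$ is a nonzero code of a grain, and $x,y$ are the column and row of a brick in it. The three entries are written in binary, in fields of fixed length. The blueprint gives the class of this brick. A side inside a grain is named by the address of the brick to its east or north. A side on the outer boundary of a frame is named $(0,0,y)$ if it is vertical and $(0,x,0)$ if it is horizontal. Wall sides have the name $0$ instead.

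\head{THE CIRCUIT}
It remains to assign gates. All bricks have the gate $\{0000\}$, except for those of a circuit in each frame. The circuit of the frame of class $g$ represents a label $(A',D')$ of level $n+1$. Rows and columns now refer to the bricks of the frame.

A {\bf wire} is a path of bricks whose gates copy one bit along it. Two wires can cross in one brick. A {\bf cable} consists of four adjacent straight wires in rows or columns $4i,\dots,4i+3$. It has the {\bf value} $z$ if its wires carry $z+\vartheta_0,\dots,z+\vartheta_3$ modulo $2$, where $\vartheta=(0,1,1,0)$ is the beginning of the Thue--Morse sequence.

Cables are made of straight pieces, free ends, inverters, and crossings with a wire or another cable. In each of these pieces all four wires use the same gates. A {\bf join} is a crossing of two cables in which the brick in row $i$ and column $j$ of the crossing also requires its horizontal and vertical bits to add up to $\vartheta_i+\vartheta_j$. It forces the two cables to have a common value. In every one of these pieces, the multiset of pairs (gate, bits) does not depend on the values of the cables.

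The circuit has two parts.

The {\bf checker} is a fixed block near the lower left corner of the frame, at least eight bricks from the boundary. Four data cables leave it toward the four sides. Their values are the components of $D'$. The west and east cables use the same rows, and the north and south cables use the same columns. Inside the checker, each data cable is connected by joins and auxiliary cables to its own horizontal cable, called a bus.

Sixteen vertical test cables, indexed by $w\in\{0,1\}^4$, start with the value $1$ and pass upward through the four buses. Inverters on the buses are placed so that bus $i$ has the value $D'_i+w_i+1$ where it meets test cable $w$. At such a meeting, the value $c$ of the test cable is multiplied by the value $z$ of the bus. For this we use plain crossings in the three lower rows. The $j$-th brick of the top row reads $z$ and $c$ from its west and south bits, passes $z$ on, and puts $cz+\vartheta_j$ on its north side. Thus test cable $w$ ends with the value $1$ exactly when $D'=w$. Its first wire enters a terminal brick, which forbids a $1$ from below together with a $0$ from above. Its other wires end freely.

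The {\bf processor} lies above and to the right of the checker, and has size $O(a)$. It has free input bits forming a string $A'$. Its gates can be satisfied exactly when $A'$ is a level-$(n+1)$ address of class $g$, and then all its bits are determined by $A'$. It sends to terminal $w$, from above, a bit which is $1$ exactly when $w\in\gamma(A')$. It also sends the four names of $A'$ to the four sides, digit by digit, along wires spaced three bricks apart. The positions of these wires are the same on opposite sides and in all frames. The processor has to compute the very gates that we are defining. Appendix A explains why this is legitimate.

The wires of the west name cross the north data cable, and those of the south name cross the east data cable. Otherwise, the name wires keep at least three bricks away from the checker and the cables. Wires and cables run through to the boundary of the frame, except that they end freely four bricks before a wall side. The whole circuit lies in the first $O(a)$ rows and columns, hence in the rim. No nonzero bit lies within two bricks of a wall.

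We call the checker and the data cables the {\bf data network}. The circuit has the following properties.
\begin{itemize}
\item[(C1)] The assignments of bits satisfying all gates correspond bijectively to the labels $(A',D')$ of class $g$. Two frames match along a common side, other than a wall side, exactly when their labels give it the same name and bit.
\item[(C2)] The bits in any $2\times2$ block of bricks are determined by one of the following: $A'$; the pair $(\gamma(A'),D')$; $D'_N$ and one digit of the west name; $D'_E$ and one digit of the south name. Which case applies depends only on the position of the block.
\item[(C3)] For fixed $A'$, the bits which depend on $D'$ form cross-sections of cables, each of which has a value. The multiset of pairs (gate, bits) in the data network does not depend on $D'$.
\end{itemize}

Only the last assertion needs a comment. We have already dealt with the ordinary pieces of cables. All test cables, with their meeting blocks but without their terminals, are made of the same gates. The bits in test cable $w$ are a fixed function of $D'+w$, and $D'+w$ runs through $\{0,1\}^4$. Finally, one terminal sees $(1,1)$ from below and above, $|\gamma(A')|-1$ terminals see $(0,1)$, and the others see $(0,0)$.

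\head{THE MODEL}
Mark every cell with the label of its level-$n_0$ brick and with its position in that brick. Rules (R1)--(R3), and the requirement that cells form complete bricks, are conditions on $2\times2$ blocks of cells. Our particles are the allowed blocks. Two neighboring particles match if they agree on their overlap. We identify $\T$ with the set of tilings of level $n_0$.

\begin{prop}
Every tiling of level $n$ is obtained from a unique tiling of level $n+1$ by filling its bricks according to their blueprints and labels. The latter tiling is a local function of the former. The set $\T$ is nonempty, and its elements have no nonzero periods.
\end{prop}

\pf By (R1), the address of a brick forces the addresses of its neighbors within its grain. Grains are connected, so every brick belongs to a complete copy of its grain. The names on the outer boundary show that a side of a frame which is not a wall side coincides with such a side of a frame of the same phase.

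Let $\Gamma$ be the contour of a hole or the outer contour of an island. It is a closed wall of diameter less than $L$, so it contains no side of a frame. Consider the two grains adjacent to a unit segment of $\Gamma$. Since walls are disjoint, $\Gamma$ is a complete contour of each of them. It is the outer contour of the inner grain, which is therefore an island, and it bounds a hole of the outer grain.

By (\ref{island}), every hole is thus filled as its blueprint prescribes. Every island lies in a hole of a grain with a larger outer contour, and so, after finitely many steps, inside a frame. Hence the filled frames partition the plane. They carry labels and obey (R1) by (C1). Rules (R2) and (R3) are inherited from level $n$. The grouping and the labels are read within a bounded distance.

Conversely, filling a legal patch of level $n+1$ gives a legal patch of level $n$. Bricks of every level exist, so there are arbitrarily large legal patches of level $n_0$. By compactness, $\T\ne\emptyset$. A period of an element of $\T$ preserves its tiling of every level $n$, and so it is zero or has length at least $a_n$ for every $n$. $\Box$

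\medskip
In an element of $\T$, distinct walls of level $n$ are at least $2m$ apart. Each of them is either an interior contour of a level-$(n+1)$ brick or a wall of level $n+1$. Two walls of level $n+1$ which bound the same region of one phase are disjoint curves on the same grid of bricks, and are therefore at least $L$ apart. The same bound follows for any two walls of that level.

\begin{prop}
The model is balanced.
\end{prop}

\pf The {\bf plan} of level $n$ assigns to each site the class of its level-$n$ brick and its position in that brick. The plan of level $n+1$ determines, site by site, the addresses of level $n$ and hence the plan of level $n$. We call a function {\bf geometric} if it is a local function of the plan of some level.

\medskip\noindent{\it Step 1. Every local function is equivalent to a geometric one.}

Let $f$ depend on the sites within distance $R$, and take $n$ with $a_n>2R+1$. Move all charges to the lower left corner of their level-$(n+1)$ brick. Consider such a brick, with label $(A,D)$, and let $e$ be the level-$(n+1)$ plan in its $R$-neighborhood.

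The charge at a site depends on the addresses and bits of the nearby level-$n$ bricks. The addresses are determined by $e$. If these bricks are not contained in a $2\times2$ block, they are next to a wall and their bits vanish. Bits which are seen in a neighboring frame are copies of bits on the common side. By (C2), the total charge of the brick has the form
\begin{equation}\label{split}
F(e,A)+G(e,\gamma(A),D)+\sum_jG_j(e,W_j,D_N)+\sum_jG'_j(e,S_j,D_E),
\end{equation}
where $W_j$ and $S_j$ are the digits of its west and south names.

Now add up (\ref{split}) over the level-$(n+1)$ bricks of one level-$(n+2)$ brick with label $(A^*,D^*)$. Fix $A^*$ and the surrounding plan of level $n+2$. We claim that the sum does not depend on $D^*$.

Only bricks of the data network have bits depending on $D^*$. They all have the same $e$, because they and their eight neighbors have the phase of the frame, seed $0$, and no wall sides. The terms $F$ do not involve bits. The sum of the terms $G$ is independent of $D^*$ by (C3).

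For the terms $G_j$, group the north bits which depend on $D^*$ into cross-sections of cables. The four bricks of a group lie in one row and in columns $4i,\dots,4i+3$. Their west names are their own addresses. Along the group, the digit $W_j$ is therefore constant, or equal to $(0,1,0,1)$, or equal to $(0,0,1,1)$. The north bits are $(0,1,1,0)$ or $(1,0,0,1)$. In each of the three cases, the multiset of the four pairs $(W_j,D_N)$ is the same for both possibilities. The terms $G'_j$ are treated in the same way, with rows and columns exchanged.

This proves the claim. Since $A^*$ is determined by the plan of level $n+3$, the resulting function is geometric.

\medskip\noindent{\it Step 2. Removal of the seeds.}

Let $f$ be geometric, of range $R$. For large $n$ it is a function of the plan of level $n-1$, and $R<u_n/2$. Extend it arbitrarily to all patterns of that plan. Let $f^0$ be its value after every level-$n$ brick has been refilled as if its seed were $0$.

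The plan in the rim of a brick does not depend on the seed. Hence $f-f^0$ vanishes within distance $R$ of the boundaries of level-$n$ bricks. Elsewhere it depends only on the class of the brick and the position in it, and it vanishes if the seed is $0$.

Let $N_g$ be the indicator that a brick of class $g$ has its lower left corner at the origin. Define $N_H$ and $N_V$ similarly for the phases. Since all bricks of one level have the same area,
\begin{equation}\label{area}
N_H+N_V\simeq1/m_n\qquad\mbox{at level }n.
\end{equation}
We have shown that $f-f^0$ is equivalent to a linear combination of functions $N_g$ with nonzero seeds. Bricks of these classes occur only in rafts, and every brick of level $n+1$ contains one copy of the same raft. By (\ref{area}) at level $n+1$, each such $N_g$ is equivalent to a constant.

\medskip\noindent{\it Step 3. Reduction to the census.}

The function $f^0$ depends only on the phases and positions of the level-$n$ bricks within distance $3b$. Let $f^1$ be its value, at a given site, in the periodic tiling generated by the brick containing that site. Then $f^1$ is equivalent to a combination of $N_H$ and $N_V$.

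The difference $f^0-f^1$ vanishes farther than $3b$ from the walls. It is therefore supported in the half-open $m\times m$ squares centered at the nodes, and these squares are disjoint. In the open square of side $2m$ centered at a node, the phases and positions of all bricks are determined by the incoming and outgoing directions of the wall. So the total charge in the smaller square depends only on these two directions.

Regard $s_d,l_d,r_d$ as indicators that the corresponding step starts, or the turn occurs, at the origin. The indicator of a straight node of direction $d$ is $s_d-l_{d-1}-r_d$. Thus $f^0-f^1$ is equivalent to a combination of the $s_d,l_d,r_d$.

These functions satisfy further relations. The vertical difference of the indicator of phase H is the indicator of an eastward unit segment of wall minus that of a westward one. Hence $s_0\simeq s_2$, and similarly $s_1\simeq s_3$. Counting the steps of direction $d$ by their initial and by their final nodes gives
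$$l_{d-1}+r_d\simeq l_d+r_{d-1},$$
which expresses every $l_d$ through $l_0$ and the right turns. Together with (\ref{area}), this shows that $f^0$ is equivalent to a constant plus a combination of the eight entries of (\ref{census}), regarded as local functions.

\medskip\noindent{\it Step 4. The census is equivalent to a constant vector.}

Move the contributions of V bricks and of interior contours to the corners of their level-$(n+1)$ bricks. This gives $\sum_gI(g)N_g$, where $g$ runs over the classes of level $n+1$. What remains is the contribution of the walls of level $n+1$.

An eastward step of level $n+1$ contains $L(L+1)/m$ steps of level $n$. It has $L+1$ bricks of phase H above it and $L$ bricks of phase V below it. By (\ref{bezout}), its contribution to $s_0$ equals the sum of the $s_0$ entries of their debts. A northward step has $L$ bricks of phase H on its west and $L+1$ bricks of phase V on its east, and the same holds for $s_1$. A turn of level $n+1$ is a single turn of level $n$ of the same type, and exactly one brick has two wall sides meeting there.

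The walls of level $n+1$ therefore contribute $\sum_g\Delta(g)N_g$, up to equivalence. By (\ref{ballast}) and (\ref{area}), the census is equivalent to $K(c_1+\dots+c_8)/m_{n+1}$. $\Box$

\medskip
By Theorem 1, $\T$ supports a unique invariant measure $\mu$. To study its correlations we need the following property of the seeds, which is proved in Appendix B.

\begin{lemm}
Fix $k$ and let $n$ be large. Let $z_1,\dots,z_k$ be distinct integers which differ by at most $L^2$. Let $z$ be uniformly distributed on an interval of at least $L^{1/2}$ integers. Then the law of $(\sigma(z+z_1),\dots,\sigma(z+z_k))$ is within total variation distance $C_k/a_n$ of the uniform law.
\end{lemm}

\begin{prop}
The measure $\mu$ is mixing of all orders.
\end{prop}

\pf By a raft of level $\ell$ we mean the raft of a level-$\ell$ brick. Its bricks have fixed addresses and zero bits, so all rafts of level $\ell$ carry the same pattern of particles. They cover a fraction $\rho_\ell^2/m_\ell$ of the plane, which tends to $1$.

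Fix $k$, and let the sites $x_1,\dots,x_k$ be more than $b_n$ apart, with $n$ large. Their {\bf placement} at level $\ell$ records which of them lie in a common raft of level $\ell$, and the position $y_j$ of each in its raft. If some site lies in no raft, the placement is a failure.

Call a probability law on placements {\bf spread} if it has the following form. The partition of the sites into groups is fixed. The positions are $y_j=y_j^0-t$, with $y_j^0$ fixed and with one vector $t$ for each group. These vectors are independent and uniform on $\{0,\dots,u_\ell-1\}^2$. All possible positions lie in the raft, at least $U_\ell/2$ from its edge. Let $\epsilon_\ell$ be the total variation distance from the law of the placement under $\mu$ to the set of mixtures of spread laws.

For fixed sites, $\epsilon_\ell\to0$ as $\ell\to\infty$. Indeed, with probability tending to $1$ all the sites lie well inside one raft. By translation invariance, $y_1$ is uniform in the raft. Its admissible values can be divided, apart from a vanishing fraction, into squares of side $u_\ell$.

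We now show that
\begin{equation}\label{descent}
\epsilon_\ell\le\epsilon_{\ell+1}+C'_k\,a_\ell^{-1/5}\qquad(\ell\ge n).
\end{equation}
Except in case of failure, the placement at level $\ell+1$ determines that at level $\ell$. It is therefore enough to start from a spread law at level $\ell+1$. Use the abbreviations $a,b,L$ for level $\ell$, and write the vector of each group as
$$t=(at'+v_1,\ bt''+v_2),\qquad 0\le v_1<a,\quad 0\le v_2<b.$$
Since $ab$ divides $u_{\ell+1}$, the variables $t',t'',v_1,v_2$ are independent and uniform.

The position $p_j$ of $x_j$ in its level-$\ell$ brick depends only on $(v_1,v_2)$ and is uniform in the brick. Except with probability $O(kU_\ell/a)\le ka^{-1/5}$, all $p_j$ lie in the square $[3U_\ell,a-3U_\ell)^2$. This square lies inside the raft of the brick, at least $U_\ell/2$ from its edge, for every seed.

Condition on all the variables $v_1,v_2,t''$, outside this exceptional event. The $p_j$ are then fixed, and so is the partition of the sites according to their level-$\ell$ bricks. The distinct bricks occupied by one group have indices $x+Ly$ of the form $z_i-t'$. Here the $z_i$ are distinct, and $t'$ is uniform on an interval of $u_{\ell+1}/a\ge L^{1/2}$ integers. Different groups have independent $t'$.

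By Lemma 1, the seeds of all the occupied bricks are, up to an error $O(1/a)$ in total variation, independent and uniform. The new position of $x_j$ is $p_j-(2U_\ell,2U_\ell)$ minus the seed of its brick. The conditional law is thus within $O(1/a)$ of a spread law, which proves (\ref{descent}).

It follows that $\epsilon_n\le C'_k\sum_{\ell\ge n}a_\ell^{-1/5}$, uniformly in the sites. At level $n$ the sites lie in different bricks, so we need only spread laws whose groups are single sites. Let $f_1,\dots,f_k$ be local functions of range less than $U_n/2$. Under such a law the values $f_j\circ\tau_{x_j}$ are independent. The mean of each is an average of $f_j$ over a square of side $u_n$ in an element of $\T$. By Proposition 3, this average is $\mu(f_j)+O(1/u_n)$. Hence
$$\Big|\mu\Big(\prod_jf_j\circ\tau_{x_j}\Big)-\prod_j\mu(f_j)\Big|=O(\epsilon_n+1/u_n).$$
As the distances between the sites grow, we may let $n\to\infty$. $\Box$

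\medskip
Theorem 1 and Propositions 2--4 give our main result.

\begin{theo}
There is a lattice gas on $\Z^2$, with finitely many kinds of particles and translation-invariant nearest-neighbor interactions, which has the following properties.
\begin{itemize}
\item[(i)] It has a unique ground state $\mu$, which is mixing of all orders. No configuration without broken bonds has a nonzero period.
\item[(ii)] It satisfies the strict boundary condition, in both forms (a) and (b) of Theorem 1, for every finite pattern.
\item[(iii)] For every $r$ there is an $\varepsilon(r)>0$ such that $\mu$ remains the unique ground state under every translation-invariant perturbation of range at most $r$ with all $|\varepsilon_p|<\varepsilon(r)$. The same holds for perturbations of infinite range with $\sum_pC_p|\varepsilon_p|<1$.
\end{itemize}
\end{theo}

\section{Conclusions}

For every range $r\ge1$, the interactions of range at most $r$ between our particles contain a nonempty open set on which the ground state is unique and has no long-range positional order. Stability at zero temperature therefore implies neither periodicity nor any almost periodic component. The numbers of all patterns fluctuate at most in proportion to the boundary, and yet distant regions are asymptotically independent.

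Several questions remain open. The number of particles in our model is very large, and we have not estimated the constants $C_p$. In particular, we do not claim a stability radius which is uniform in the range. We have shown that the diffraction spectrum is continuous, apart from the peaks of the lattice, but not that it is absolutely continuous. Finally, our arguments concern two dimensions and zero temperature. They say nothing about the Gibbs states of the model at positive temperatures.

\section{Appendix A}

We construct the processor, using the fixed-point method of \cite{drs}. We need a program $\pi$ which, given $n$ and a string $A$, decides whether $A$ is an address of level $n$. If it is, the program returns its class, its names, and its gate.

Suppose that the text of $\pi$ is given, and fix a universal one-tape Turing machine. The processor in a frame of class $g$ is the usual array representing $a_n$ steps of this machine. Each tape cell at each time is represented by the same finite block of Boolean gates, wires, and crossings. The machine idles after it halts.

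In the input row, gates with one element impose the text of $\pi$, the number $n+1$, and the class $g$. The digits of $A'$ are left free. The machine runs $\pi$ on $(n+1,A')$ and compares the resulting class with $g$. A gate in the last row requires acceptance. The digits of the names and the sixteen bits describing the gate are taken from fixed cells of the last row. They are led to their destinations by wires with a bounded number of bends, which may cross one another. The array has size $O(a_n)$, and all its bits are functions of $A'$.

Section 4 now describes an algorithm for the class, names, and gate of a level-$n$ address, with the text of $\pi$ as a parameter. By Kleene's recursion theorem a program may use its own text, with polynomial overhead. We take $\pi$ to be this algorithm applied to its own text. Notice that $\pi$ only reports which gate stands at a given place in the processor. It never performs the computation represented there.

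It remains to check that the machine halts in time. For large $n$ we have $\log a_{n+1}\le(\log a_n)^3$. All the numbers that occur, including $a_{n+2}$ and the powers in (\ref{sigma}), therefore have $(\log a_n)^{O(1)}$ digits. The sizes and the numbers $\xi,\eta,i,j$ are found by integer arithmetic and Euclid's algorithm. The $k_i(g)$ are found by applying a fixed integer matrix.

A grain has at most one large hole and eight runs of consecutive occupied slots. So membership in a grain and the wall sides of a brick are decided by arithmetic. The checker is a fixed table, the processor is periodic apart from its boundary, and there are $(\log a_n)^{O(1)}$ straight segments of wire.

Thus the universal machine runs $\pi$ on an input of level $n+1$ in $(\log a_n)^{O(1)}$ steps. This is less than $a_n$ for large $n$. The program does not involve $n_0$, so we may choose $n_0$ afterwards.

\section{Appendix B}

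We prove Lemma 1 by Weyl differencing, keeping track of the growing degree. Shifting the interval, we may assume that $|z_j|\le L^2$. Denote the interval by $I$, and put $q=L^{\lfloor n/4\rfloor}$, $M=a^{3k}$, and ${\rm e}(x)=e^{2\pi ix}$. Throughout, $k$ is fixed and $n$ is large.

For $h\in\Z^k$ with $0<|h|\le M$, consider the polynomial
$$Q(z)=q^{-1}\sum_jh_j(z+z_j)^n .$$
Let $s$ be the least exponent for which $c=\sum_jh_jz_j^s\ne0$. By the Vandermonde determinant, $s<k$. Then $Q$ has degree $d=n-s$, and its $d$-th derivative is $\lambda=n!\,c/(s!\,q)$. We have $1\le q|\lambda|\le L^{2k+1}$. Therefore
$$T=\big\lfloor(2|\lambda|)^{-1/(d-1)}\big\rfloor\qquad\mbox{satisfies}\qquad L^{1/5}\le T\le L^{1/3}.$$

Let $v_1,\dots,v_d,v'_1,\dots,v'_d$ be independent and uniform on $\{1,\dots,T\}$. Replacing $z$ by $z+v_1+\dots+v_d$ changes the average of ${\rm e}(Q(z))$ over $I$ by at most $2nT/|I|$. For each $z$, applying the Cauchy--Schwarz inequality once in each variable gives
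$$\big|{\bf E}\,{\rm e}(Q(z+v_1+\dots+v_d))\big|^{2^d}\le{\bf E}\,{\rm e}\Big(\lambda\prod_{i\le d}(v_i-v'_i)\Big)={\bf E}\,\Big|\frac1T\sum_{v=1}^T{\rm e}(\theta v)\Big|^2,$$
where $\theta=\lambda\prod_{i<d}(v_i-v'_i)$. By the choice of $T$, $|\theta|\le1/2$.

Except with probability $6dT^{-1/(2d)}$, all the factors satisfy $|v_i-v'_i|\ge2T^{1-1/(2d)}$. In that case
$$|\theta|\ge|\lambda|(2T)^{d-1}T^{-1/2}\ge\tfrac12T^{-1/2},$$
and the squared geometric average is at most $(2T\theta)^{-2}\le1/T$. Since $L\ge a^{4^n}$, we obtain
$$\Big|\frac1{|I|}\sum_{z\in I}{\rm e}(Q(z))\Big|\le2nL^{-1/6}+\big(7nT^{-1/(2n)}\big)^{2^{-n}}\le a^{-2^n/(12n)} .$$

We now use the Erd\H{o}s--Tur\'an--Koksma inequality \cite[Theorem 1.21]{dt}. It implies that, for finitely many points of $[0,1)^k$, the fraction lying in any box differs from the volume of the box by at most a constant, depending on $k$, times
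$$\frac1M+\sum_{0<|h|\le M}\big|\mbox{average of }{\rm e}(h\cdot x)\mbox{ over the points }x\big| .$$
For the points $\big(\{(z+z_j)^n/q\}\big)_{j\le k}$ with $z\in I$, this bound is $O(a^{-3k})$. Each possible value of the $k$ seeds corresponds to one of $u_n^{2k}\le a^{2k}$ boxes of equal volume. The total variation distance is therefore $O(a^{-k})$. $\Box$

\end{document}
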